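\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\newtheorem*{maintheorem}{\indent\sc Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sn}{\mathbb{S}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\F}{\mathbb{F}_{1,2}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\vv}{\mathcal{V}}
\newcommand{\e}{\epsilon}
\newcommand{\nb}{\bar\nabla}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Einstein hypersurfaces of homogeneous Einstein six-manifolds}
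\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the nearly K\"ahler $\CP^3$, $\sn^3\times\sn^3$ and $\F$, as well as the K\"ahler--Einstein $\F$, have no hypersurface whose shape operator commutes with its normal Jacobi operator. Hence these spaces, which are all the known non-symmetric compact simply connected homogeneous Einstein six-manifolds, contain no Einstein hypersurface, even locally. Earlier results required constant sectional curvature or a Hopf condition. The Codazzi equation confines the normal vector to special positions, which the torsion of the canonical connection then rules out.
\end{abstract}

\maketitle

\section*{Introduction}

The Einstein hypersurfaces of real space forms were determined by Fialkow~\cite{Fialkow} in 1938. Elsewhere they have proved to be scarce: there are none in $\CP^n$ for $n\geq2$ (see \cite{CR}), and Nikolayevsky and Park~\cite{NP} have obtained the short list of those in irreducible symmetric spaces.

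Let $H$ be a hypersurface of an Einstein manifold $(Z,g)$ with $\Ric=\rho g$. Denote by $N$ a unit normal, by $A=-\nabla N$ the shape operator and by $R_N=R(\cdot,N)N$ the normal Jacobi operator. The Gauss equation gives
\begin{equation}\label{gauss}
\Ric^H=\rho\,\id-R_N+(\tr A)A-A^2 .
\end{equation}
So $A$ commutes with $\Ric^H$ exactly when it commutes with $R_N$, in which case $H$ is called curvature-adapted \cite{BV}. Einstein hypersurfaces are curvature-adapted, and so are totally umbilical ones and the small geodesic spheres of a symmetric space.

By Nikonorov and Rodionov~\cite{NR}, a compact simply connected homogeneous Einstein six-manifold which is not symmetric is homothetic to one of the following: $\CP^3$ with its squashed metric, the flag manifold $\F$ with its normal or its K\"ahler--Einstein metric, or $\sn^3\times\sn^3$ with a left-invariant metric. Only one non-symmetric metric of the last kind is known (see \cite{BCHL}).

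Three of these four metrics are nearly K{\"a}hler, that is, they carry an almost Hermitian structure $J$ with $(\nabla_UJ)U=0$. Together with $\sn^6$, they form Butruille's list~\cite{Butruille} of homogeneous strict nearly K\"ahler six-manifolds.

Their hypersurfaces have received much attention. Deschamps and Loubeau \cite{DL} showed that, in $\CP^3$ and $\F$, the shape operator cannot commute with the induced almost contact structure. As for intrinsic conditions, Hu, Moruz, Vrancken and Yao~\cite{HMVY} excluded Einstein hypersurfaces of $\sn^3\times\sn^3$ under the Hopf assumption that $JN$ is principal. Hypersurfaces of constant sectional curvature were excluded by Liefsoens~\cite{Liefsoens} in $\CP^3$, and by Anarella and D'haene~\cite{AD} in all three spaces. To our knowledge, the existence of Einstein hypersurfaces has remained open in each of them.

We settle this question by proving a stronger, purely local, statement.

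\begin{maintheorem}
Let $Z$ be the nearly K\"ahler $\CP^3$, $\sn^3\times\sn^3$ or $\F$, or the K\"ahler--Einstein $\F$. Then no hypersurface of $Z$ satisfies
$$AR_N=R_NA .$$
\end{maintheorem}

Equation~\eqref{gauss} immediately gives the first consequence.

\begin{corollary}
None of these four spaces contains an Einstein hypersurface. In particular, $\sn^6$ is the only simply connected homogeneous strict nearly K\"ahler six-manifold which contains one.
\end{corollary}

Homogeneity cannot be dropped, at least locally, since the sine cone over a Sasaki--Einstein five-manifold is nearly K\"ahler \cite{FIMU} and has Einstein slices. Combining the Theorem with \cite{NR}, we also obtain a characterization of symmetric spaces.

\begin{corollary}
A compact simply connected homogeneous Einstein six-manifold, not diffeomorphic to $\sn^3\times\sn^3$, contains a curvature-adapted hypersurface if and only if it is symmetric.
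\end{corollary}

The strategy is borrowed from \cite{DL}. A commutation hypothesis turns some components of the Codazzi equation into algebraic conditions, and these force $N$ into a special position, such as horizontal or vertical for a twistor fibration. There, part of $A$ is prescribed by O'Neill's tensor, which contradicts the hypothesis. In \cite{DL} the operator commuting with $A$ is a complex structure. Here it is $R_N$, as in \cite{NP}, and its eigenspaces move with $N$, so the main task is to differentiate them. We do this with the canonical connection, whose torsion replaces O'Neill's tensor and which is also available on $\sn^3\times\sn^3$.

\section{Curvature properties of the nearly K\"ahler $\CP^3$, $\sn^3\times\sn^3$ and $\F$}

Let $Z=G/K$ be one of
$$\mathrm{Sp}(2)/\mathrm{Sp}(1)\mathrm{U}(1),\qquad \mathrm{SU}(2)^3/\mathrm{SU}(2),\qquad \mathrm{SU}(3)/T^2,$$
with its nearly K\"ahler structure $(g,J)$, scaled so that $\Ric=5g$. We write $g=\ip\cdot\cdot$ and choose the sign of $R$ so that $R(U,V,V,U)$ is the sectional curvature of an orthonormal pair. Set
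$$\tau_UV=\tfrac12J(\nabla_UJ)V,\qquad \nb=\nabla-\tau .$$
We need the following standard facts \cite{Gray,Butruille}.

\begin{enumerate}
\item[(a)] $\nb$ is the canonical connection of the naturally reductive space $G/K$. Invariant tensors are $\nb$-parallel, and $R(U,V,V,U)=|\tau_UV|^2$ whenever $U\perp\mathfrak k\cdot V$.
\item[(b)] $K$ acts on $T_pZ\simeq\C^3$ as $\mathrm S(\mathrm U(2)\times\mathrm U(1))$, as $\mathrm{SO}(3)$ and as the diagonal torus of $\mathrm{SU}(3)$, respectively.
\item[(c)] In any unitary frame $(\e_1,\e_2,\e_3)$, we have
\begin{equation}\label{tau}
\tau_UV=w\,\overline{U\times V},\qquad w=a+\sqrt{-1}\,b,\quad |w|=\tfrac12,
\end{equation}
where $\times$ is the complex bilinear cross product. Thus $\ip{\tau_UV}{T}$ is a three-form and $\tau_UJV=\tau_{JU}V=-J\tau_UV$.
\item[(d)] If $R_1$ is the tensor of constant curvature $1$, then $W=R-R_1$ has the symmetries of a Ricci-flat K\"ahler curvature tensor.
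\end{enumerate}

Any K\"ahler curvature tensor $W$ is determined by the polynomial $F(z)=W(z,Jz,Jz,z)$, of bidegree $(2,2)$, which is harmonic when $W$ is Ricci-flat. In particular, a unitary or anti-unitary map preserving $F$ preserves $W$. If $F_2(U)$ is the coefficient of $t^2$ in $F(N+tU)$, the Bianchi identity gives $F_2(U)=2W(U,N,N,U)+6W(JU,N,N,JU)$, hence
\begin{equation}\label{hess}
16\,W(U,N,N,U)=3F_2(JU)-F_2(U).
\end{equation}
For example, suppose that
\begin{equation}\label{toric}
F=\sum_ih_i|z_i|^4+8\sum_{i<j}\kappa_{ij}|z_iz_j|^2 .
\end{equation}
Then, for real vectors $n,u,v\in\R^3$, we have $W(u,n,n,Jv)=0$ and
\begin{equation}\label{jacobi}
\begin{aligned}
W(u,n,n,u)&=\sum_{i<j}\kappa_{ij}(n_iu_j-n_ju_i)^2,\\
W(Ju,n,n,Ju)&=\sum_ih_in_i^2u_i^2+\sum_{i<j}\kappa_{ij}\big(n_i^2u_j^2+n_j^2u_i^2+6n_in_ju_iu_j\big).
\end{aligned}
\end{equation}

The curvature of our three spaces is well known. We derive it in the form that we shall use.

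\begin{proposition}\label{curv}
In a unitary frame adapted to {\rm(b)}, the polynomial $F$ is as follows.
\begin{enumerate}
\item[(i)] For $\CP^3$, it is \eqref{toric} with $h_1=h_2=1$, $h_3=3$, $\kappa_{12}=\frac14$ and $\kappa_{13}=\kappa_{23}=-\frac34$.
\item[(ii)] For $\sn^3\times\sn^3$, it is $|z|^4-2|\sigma(z)|^2$, where $\sigma(z)=z_1^2+z_2^2+z_3^2$.
\item[(iii)] For $\F$, it is \eqref{toric} with all $h_i=3$ and all $\kappa_{ij}=-\frac34$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\CP^3$ and $\F$, invariance under the torus gives the form \eqref{toric}, and harmonicity reads $h_i+2\sum_{j\neq i}\kappa_{ij}=0$. If $\e_i\perp\mathfrak k\cdot\e_j$, then $\kappa_{ij}=\frac14-1$ by (a). This applies to all pairs for $\F$, and to the pairs $(1,3)$ and $(2,3)$ for $\CP^3$, where moreover $h_1=h_2=4\kappa_{12}$ by invariance.

For $\sn^3\times\sn^3$, the invariant harmonic polynomials of bidegree $(2,2)$ are the multiples of $|z|^4-2|\sigma(z)|^2$. As $J\e_1\perp\mathfrak k\cdot\e_1$, (a) gives $F(\e_1)=-1$.
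\end{proof}

Let now $H$ be a curvature-adapted hypersurface of $Z$. Since the Theorem is local, we replace $H$ by a non-empty open subset whenever convenient. The shape operator preserves the eigenspaces of
$$L=R_N-\tfrac14\id,\qquad \ip{LU}{U}=W(U,N,N,U)+\tfrac34|U|^2 .$$
For tangent vectors $U,V,T$, we have the Codazzi equation
\begin{equation}\label{codazzi}
\ip{(\nabla_UA)V-(\nabla_VA)U}{T}=R(U,V,T,N)=W(U,V,T,N),
\end{equation}
and the Weingarten formula takes the form
\begin{equation}\label{wein}
\nb_UN=\tau_NU-AU .
\end{equation}

Our first lemma involves the same curvature component as \cite[Lemma~1.2]{DL}.

\begin{lemma}\label{umb}
Let $X$ be a unit vector field on $H$, orthogonal to $JN$, with $LX=0$. Then $X$, $JX$ and $JN$ cannot be principal, with the same principal curvature, on an open set.
\end{lemma}

\begin{proof}
If $V$ and $T$ are orthogonal principal fields with the same curvature $\lambda$, then $\ip{(\nabla_UA)V}{T}=\ip{(\lambda-A)\nabla_UV}{T}=0$ for all $U$. So \eqref{codazzi} would give
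$$0=W(JN,JX,X,N)=W(N,X,X,N)=-\tfrac34 .\qedhere$$
\end{proof}

The second lemma holds in any ambient space. It is a variant of a computation familiar from Cartan's work on isoparametric hypersurfaces (see \cite{CR}). A superscript $Q$ denotes orthogonal projection onto $Q$.

\begin{lemma}\label{triple}
Let $X,Y$ be orthonormal principal fields, with principal curvatures $\lambda,\nu$, and let $Q$ be an $A$-invariant subbundle of $TH$ orthogonal to both. Assume that $R(X,Y,U,N)=R(U,X,Y,N)=0$ for all $U\in Q$. Define $p,q,r\in Q$ by
$$p=(\nabla_XY)^Q,\qquad q=(\nabla_YX)^Q,\qquad \ip rU=\ip{\nabla_UX}{Y}\quad(U\in Q).$$
Wherever $\Theta=\ip pq+\ip r{q-p}$ is non-zero, $\lambda=\nu$, $Ap=\lambda p$ and $Aq=\lambda q$.
\end{lemma}

\begin{proof}
By the Codazzi equation, $\ip{(\nabla_XA)Y}{U}$, $\ip{(\nabla_YA)X}{U}$ and $\ip{(\nabla_UA)X}{Y}$ are equal for $U\in Q$, that is,
$$(\nu-A)p=(\lambda-A)q=(\lambda-\nu)r .$$
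Since $A$ is symmetric,
$$(\nu-\lambda)\ip pq=\ip{(\nu-A)p}{q}-\ip p{(\lambda-A)q}=(\lambda-\nu)\ip r{q-p},$$
so $(\lambda-\nu)\Theta=0$.
\end{proof}

The third lemma is our version of the argument of \cite{DL} based on O'Neill's tensor.

\begin{lemma}\label{oneill}
Let $S$ be a subspace of $\ker L$ which is orthogonal to $JN$ and to the image of $\nb N$. Then $\dim\ker L\geq2\dim S$.
\end{lemma}

\begin{proof}
By \eqref{wein}, $A=-\tau_N$ on $S$. As $A$ is symmetric and $\tau_N$ is skew, $AS\perp S$. Moreover, $\tau_N$ is injective on $(N,JN)^\perp$, and $AS\subset\ker L$.
\end{proof}

In the next two sections we use unitary frames in which $N=c\,\e_1+s\,\e_3$, with $c=\cos\theta$ and $s=\sin\theta$, and we put
$$X=-s\,\e_1+c\,\e_3,\qquad Y=\e_2,\qquad Q=\Span(JN,JX)=\Span(J\e_1,J\e_3).$$
By \eqref{tau},
\begin{equation}\label{tauvalues}
\tau_NX=-wY,\qquad \tau_NY=wX,\qquad \tau_XY=-wN .
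\end{equation}
In both sections, $F$ is invariant under complex conjugation and under $z_2\mapsto-z_2$. Therefore $L$ preserves $\R X$, $\R Y$, $\R JY$ and $Q$, and $W$ vanishes whenever one argument lies in $\C Y$ and the other three in $\C N\oplus\C X$.

\section{The case $Z=\CP^3$}

The horizontal and vertical distributions $\hh$ and $\vv$ of the twistor fibration $\CP^3\to\sn^4$ are $\nb$-parallel. We take $\e_1,\e_2\in\hh$ and $\e_3\in\vv$. By Proposition~\ref{curv} and \eqref{jacobi}, we have $LX=0$, $L=c^2$ on $\C Y$ and, in the basis $(J\e_1,J\e_3)$,
$$L|_Q=\frac14\begin{pmatrix}7c^2&-9cs\\-9cs&15s^2\end{pmatrix}.$$

\begin{proposition}\label{cp1}
The normal of a curvature-adapted hypersurface of $\CP^3$ is, at each point, horizontal or vertical.
\end{proposition}

\begin{proof}
Otherwise, we may assume that $c,s>0$ on $H$. Since
$$\det L|_Q=\tfrac32c^2s^2,\qquad \det(L|_Q-c^2)=-\tfrac34c^2(c^2+3s^2),$$
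the operator $A$ preserves $\R X$, $\C Y$ and $Q$. Choose $\e_2=2\tau_{\e_3}\e_1$, so that $w=\frac12$. There are one-forms such that
\begin{gather*}
\nb\e_1=\omega_1J\e_1+\alpha Y+\beta JY,\qquad \nb\e_3=\omega_3J\e_3,\\
\nb Y=-\alpha\,\e_1+\beta J\e_1+\omega_2JY,
\end{gather*}
and hence
\begin{align*}
\nb N&=d\theta\,X+c\,\omega_1J\e_1+s\,\omega_3J\e_3+c\,\alpha Y+c\,\beta JY,\\
\nb X&=-d\theta\,N-s\,\omega_1J\e_1+c\,\omega_3J\e_3-s\,\alpha Y-s\,\beta JY.
\end{align*}
Comparing with \eqref{wein} and \eqref{tauvalues}, we find, for $U\in Q$,
\begin{gather*}
\alpha(X)=-\frac1{2c},\qquad \beta(X)=\omega_1(Y)=\omega_3(Y)=0,\\
\omega_1(JY)=\frac s{2c},\qquad \omega_3(JY)=-\frac c{2s},\qquad \beta(U)=\frac{\ip U{JX}}{2c}.
\end{gather*}
As $\nabla=\nb+\tau$, it follows that $(\nabla_XY)^Q=(\nabla_YX)^Q=0$, and that the vectors of Lemma~\ref{triple} for the pair $(X,JY)$ are
$$p=\frac12J\Big(\frac{\e_1}c+N\Big),\qquad q=-\frac12J\Big(\frac{\e_1}c+\frac{\e_3}s\Big),\qquad r=\frac{J\e_1}{2c}.$$
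The Codazzi equation for $X$, $Y$ and $U\in Q$ now reduces to $\ip{AY}{JY}\ip pU=0$. So $JY$ is principal and Lemma~\ref{triple} applies, with
$$\Theta=-\frac34\Big(1+\frac1{c^2}\Big)\neq0 .$$
In the basis $(J\e_1,J\e_3)$, $\det(p,q)=-c/(2s)$, so $p$ and $q$ span $Q$. Thus $A$ is scalar on $\R X\oplus Q$, contrary to Lemma~\ref{umb}.
\end{proof}

The two remaining positions are excluded by the torsion.

\begin{proposition}\label{cp2}
The normal of a curvature-adapted hypersurface of $\CP^3$ cannot be horizontal, or vertical, on an open set.
\end{proposition}

\begin{proof}
If $N$ is horizontal, so is $\nb N$, while $\ker L=\vv$. If $N$ is vertical, so is $\nb N$, while $\ker L=\hh$. In both cases, $S=\ker L$ contradicts Lemma~\ref{oneill}.
\end{proof}

Propositions~\ref{cp1} and \ref{cp2} prove the Theorem for $\CP^3$.

\section{The case $Z=\sn^3\times\sn^3$}

The quadratic form $\sigma$ is $\nb$-parallel. Multiply $N$ by a phase which makes $\sigma(N)$ non-negative; its real and imaginary parts are then orthogonal. So there is a unitary frame in which $N=c\,\e_1+s\,\e_3$, with $0\leq\theta\leq\frac\pi4$, and $\sigma$ is a unimodular multiple of $z_1^2+z_2^2-z_3^2$. We put $\chi=\cos2\theta=|\sigma(N)|$. The level sets of $\theta$ in the unit sphere are the orbits of $\mathrm U(1)\cdot\mathrm{SO}(3)$, so the frame can be chosen smoothly, locally, if $0<\theta<\frac\pi4$ or if $\theta$ is constant.

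Proposition~\ref{curv} and \eqref{hess} give, for $U$ tangent to $H$,
$$\ip{LU}U=|U|^2+\tfrac34\ip{JN}U^2-|cU_1-sU_3|^2+\chi\operatorname{Re}(U_1^2+U_2^2-U_3^2).$$
Hence $LX=0$, $LY=(1+\chi)Y$, $LJY=(1-\chi)JY$ and, in the basis $(JN,JX)$,
$$L|_Q=\begin{pmatrix}\frac74-2\chi^2&2\chi\sin2\theta\\[2pt]2\chi\sin2\theta&2\chi^2\end{pmatrix},$$
with characteristic polynomial $\mu^2-\frac74\mu-\frac12\chi^2$.

Since $\nb$ preserves the line $\C\sigma$, there are one-forms such that
\begin{align*}
\nb\e_1&=\psi J\e_1+\alpha Y+\beta J\e_3,\\
\nb Y&=-\alpha\,\e_1+\psi JY+\gamma J\e_3,\\
\nb\e_3&=\beta J\e_1+\gamma JY+\psi J\e_3 .
\end{align*}
Therefore
\begin{equation}\label{s3}
\begin{aligned}
\nb N&=d\theta\,X+\psi JN+\beta J(\sin2\theta\,N+\chi X)+c\,\alpha Y+s\,\gamma JY,\\
\nb X&=-d\theta\,N+\psi JX+\beta J(\chi N-\sin2\theta\,X)-s\,\alpha Y+c\,\gamma JY .
\end{aligned}
\end{equation}

\begin{proposition}\label{s31}
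On a curvature-adapted hypersurface of $\sn^3\times\sn^3$, the angle $\theta$ takes only the values $0$ and $\frac\pi4$.
\end{proposition}

\begin{proof}
Otherwise, we may assume that $0<\chi<1$ on $H$. At $\mu=0$ and $\mu=1\pm\chi$, the characteristic polynomial of $L|_Q$ equals $-\frac12\chi^2$ and $\frac14(2\chi^2\pm\chi-3)$, which are negative. So $X$, $Y$ and $JY$ are principal and $Q$ is $A$-invariant. Comparing \eqref{s3} with \eqref{wein} and \eqref{tauvalues} gives, for $U\in Q$,
\begin{gather*}
\alpha(X)=-\frac ac,\qquad\gamma(X)=-\frac bs,\qquad \beta(Y)=\frac b\chi,\qquad\beta(JY)=-\frac a\chi,\\
\alpha(U)=-\frac bc\ip U{JX},\qquad \gamma(U)=\frac as\ip U{JX},
\end{gather*}
and $\psi=-\sin2\theta\,\beta$ on $\C Y$. For the pair $(X,Y)$, the data of Lemma~\ref{triple} are thus
$$p=-bJ\Big(\frac{\e_3}s+N\Big),\quad q=\frac{2b}\chi J(c\,\e_1-s\,\e_3),\quad r=-\frac bcJ\e_1,\quad\Theta=-3b^2,$$
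and for the pair $(X,JY)$ they are
$$p=aJ\Big(\frac{\e_1}c+N\Big),\quad q=-\frac{2a}\chi J(c\,\e_1-s\,\e_3),\quad r=\frac asJ\e_3,\quad\Theta=-3a^2 .$$
As $a^2+b^2=\frac14$, one of the two pairs has $\Theta\neq0$ on an open set. For this pair, the two components of $p$ have the same sign and those of $q$ have opposite signs, so $p$ and $q$ span $Q$. Again $A$ is scalar on $\R X\oplus Q$, contrary to Lemma~\ref{umb}.
\end{proof}

\begin{proposition}\label{s32}
On a curvature-adapted hypersurface of $\sn^3\times\sn^3$, the angle $\theta$ cannot equal $0$, or $\frac\pi4$, on an open set.
\end{proposition}

\begin{proof}
If $\theta=0$, then $\ker L=\Span(X,JY)$. If $\theta=\frac\pi4$, then $\ker L=\Span(X,JX)$. In both cases, \eqref{s3} shows that $\nb N$ is orthogonal to $\ker L$, which contradicts Lemma~\ref{oneill}.
\end{proof}

This proves the Theorem for $\sn^3\times\sn^3$.

\section{The case $Z=\F$}

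The tangent bundle is a sum $V_1\oplus V_2\oplus V_3$ of $\nb$-parallel complex lines, and we regard $V_3$ as the vertical distribution of a twistor fibration over $\CP^2$. Let $g'$ be the metric equal to $\frac12g$ on $V_1\oplus V_2$ and to $g$ on $V_3$. We treat $g$ and $g'$ together, all notation referring to the metric at hand. In a unitary frame with $\e_i\in V_i$, the Levi-Civita connection is
\begin{equation}\label{lc}
\nabla_UV=\nb_UV+w\,\overline{\Pi U\times V},\qquad \Pi=\diag(\pi_1,\pi_2,\pi_3),
\end{equation}
where $\Pi=\id$, $|w|=\frac12$ for $g$, and $\Pi=\diag(1,1,0)$, $|w|=1$ for $g'$. Indeed, the latter connection preserves $g'$ and has the same (zero) torsion as the former. We still write $w=a+\sqrt{-1}\,b$.

The connection of $g'$ preserves the structure $I$ equal to $J$ on $V_1\oplus V_2$ and to $-J$ on $V_3$, so $(g',I)$ is K\"ahler. Its curvature follows from Proposition~\ref{curv} and O'Neill's formulas~\cite{Oneill}. The fibres are totally geodesic, of curvature $4$. In the base, the planes $(\e_1,\e_2)$ and $(\e_1,J\e_1)$ have curvatures $1$ and $4$ for $g$, hence $2$ and $8$ for $g'$. So the holomorphic sectional curvature of $(g',I)$ is \eqref{toric} with
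$$h_1=h_2=8,\qquad h_3=4,\qquad\kappa_{12}=-1,\qquad\kappa_{13}=\kappa_{23}=1 .$$
In particular $\Ric=8g'$, and $g'$ is the K\"ahler--Einstein metric.

At a point of $H$, choose the frame so that $N$ is a real vector $n=(n_1,n_2,n_3)$, with $n_i\geq0$. Then $TH=P\oplus Q$, where now
$$P=n^\perp\subset\R^3,\qquad Q=J\R^3 .$$
Complex conjugation preserves $R$, so $R(\cdot,\cdot,\cdot,N)$ vanishes on vectors of $P$ and $Q$ when an odd number of them lie in $Q$. Let $D=\diag(n_1,n_2,n_3)$ and let $E$ be the matrix with all entries equal to $1$.

For $g$, formula~\eqref{jacobi} gives $L=0$ on $P$ and $LJu=J\Lambda u$, where
\begin{equation}\label{lamNK}
\Lambda=\tfrac34D(8\,\id-3E)D=6D^2-\tfrac94nn^T .
\end{equation}

For $g'$, write $n=c\,e+s\,\e_3$, where $e=(\cos\varphi,\sin\varphi,0)$, and put $X=-s\,e+c\,\e_3$ and $Y=(-\sin\varphi,\cos\varphi,0)$. Applying \eqref{jacobi} to $(R,I)$ gives $R_NX=X$, $R_NY=(s^2-c^2)Y$ and $R_NJu=J(s^2-c^2+\Lambda)u$, where
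\begin{equation}\label{lamKE}
\Lambda=D(12\,\id-3E)D+(2-8s^2)\,\e_3\e_3^T .
\end{equation}
One computes
\begin{equation}\label{dets}
\det\Lambda=144\,n_1^2n_2^2c^2,\qquad\det(\Lambda-2c^2)=-24\,s^2c^4 .
\end{equation}

We first dispose of the special positions of the normal.

\begin{proposition}\label{f1}
The normal of a curvature-adapted hypersurface of $\F$ cannot be orthogonal to one of the $V_i$ on an open set.
\end{proposition}

\begin{proof}
If $N\perp V_i$ on $H$, then $\nb N\perp V_i$ as well.

For $g$, say $n_3=0$. If $n_1n_2\neq0$ at some point, then $\ker L=P\oplus\R J\e_3$ has dimension three there, and $S=V_3$ contradicts Lemma~\ref{oneill}. Otherwise, we may assume that $N\in V_1$, and $S=V_2\oplus V_3$ does.

For $g'$, formula~\eqref{lc} shows that, for $V\in V_i$, the vector $AV$ is the tangential part of $-\Pi(w\,\overline{N\times V})$. If $i=3$, this gives $AV_3=\C Y$, which is impossible since $R_N=1$ on $V_3$ and $R_NY=-Y$. By symmetry, it remains to consider $i=2$, with $s\neq0$. Then $X\in AV_2$, while $R_NX=X$ and $R_N=s^2-c^2$ on $V_2$. This forces $c=0$, so $N\in V_3$ everywhere. But then $A$ is skew and non-zero on $V_1\oplus V_2$, a contradiction.
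\end{proof}

The generic position requires more work.

\begin{proposition}\label{f2}
On a curvature-adapted hypersurface of $\F$, we have $n_1n_2n_3=0$.
\end{proposition}

\begin{proof}
The proof is divided into four lemmas. Assume that all $n_i$ are positive on $H$, so that the frame is unique and smooth. By \eqref{lamNK} and \eqref{dets}, $A$ preserves $P$ and $Q$, and
$$AJu=JBu,\qquad\text{with } B=B^T\text{ and }B\Lambda=\Lambda B .$$
For $g'$, the fields $X$ and $Y$ are moreover principal.

Vectors of $\R^3$ will be multiplied componentwise, and $m=(1/n_1,1/n_2,1/n_3)$. Write $\nb\e_i=\omega_iJ\e_i$ and $\omega=(\omega_1,\omega_2,\omega_3)$. Since the last term of \eqref{lc} is a $\nb$-parallel tensor,
\begin{equation}\label{dw}
dw=-\sqrt{-1}\,(\omega_1+\omega_2+\omega_3)\,w .
\end{equation}
We have $\nb N=dn+J(n\omega)$, and also $\nb_UN=w\,\overline{N\times\Pi U}-AU$. So, for $x\in P$ and $u\in\R^3$,
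\begin{equation}\label{dn}
\begin{aligned}
dn(x)&=a\,n\times\Pi x-Ax,&\omega(x)&=b\,m\,(n\times\Pi x),\\
dn(Ju)&=b\,n\times\Pi u,&\omega(Ju)&=-m\,(Bu+a\,n\times\Pi u).
\end{aligned}
\end{equation}
For any function $v:H\to\R^3$, formula~\eqref{lc} gives
\begin{equation}\label{nabla}
\begin{aligned}
(\nabla_xv)^Q&=J\big(\omega(x)v+b\,\Pi x\times v\big),\\
\nabla_{Ju}Jv&=-\omega(Ju)v-a\,\Pi u\times v+J\big(dv(Ju)-b\,\Pi u\times v\big).
\end{aligned}
\end{equation}
Note that, where $b\neq0$, the map $n:H\to\sn^2$ is a submersion.

\begin{lemma}\label{bNK}
For the metric $g$, the function $b$ vanishes.
\end{lemma}

\begin{proof}
Suppose that $b\neq0$ on $H$. We first show that $B$ is scalar on an open set.

The eigenvalue equation of $\Lambda$ is $(6n_i^2-\mu)u_i=\frac94\ip nu\,n_i$. A multiple eigenvalue has an eigenvector orthogonal to $n$, so it equals some $6n_i^2$. Its eigenspace is then $n^\perp$, which forces $n_1=n_2=n_3$. Thus $\Lambda$ has simple spectrum on the connected set $\Omega$ obtained by removing the centre from the open positive octant of $\sn^2$.

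For $n\in\Omega$, let $u_1,u_2,u_3$ be a positive orthonormal eigenbasis, with eigenvalues $\mu_i$. By \eqref{dn} and \eqref{nabla}, for $(i,j,k)$ cyclic,
$$\ip{\nabla_{Ju_i}Ju_j}{Ju_k}=b\,\gamma_i,\qquad\gamma_i=\frac{\ip{\dot\Lambda(n\times u_i)u_j}{u_k}}{\mu_j-\mu_k}-1,$$
where $\dot\Lambda(v)=12\diag(nv)-\frac94(vn^T+nv^T)$ is the derivative of $\Lambda$. The $u_i$ are eigenvectors of $B$, with eigenvalues $\beta_i$ say, and the Codazzi equation for $Ju_1,Ju_2,Ju_3$ reads
$$(\beta_2-\beta_3)\gamma_1=(\beta_3-\beta_1)\gamma_2=(\beta_1-\beta_2)\gamma_3 .$$
Hence $B$ is scalar wherever $\Gamma=\gamma_1\gamma_2+\gamma_2\gamma_3+\gamma_3\gamma_1$ is non-zero.

Now $\Gamma$ does not depend on the choice of the eigenbasis, and is a real-analytic function of $n\in\Omega$. It extends continuously to $n=(1,1,0)/\sqrt2$, where we can take $u_1=n$, $u_2=(-1,1,0)/\sqrt2$ and $u_3=\e_3$. There
$$(\mu_1,\mu_2,\mu_3)=(\tfrac34,3,0),\qquad(\gamma_1,\gamma_2,\gamma_3)=(-1,2,\tfrac23),\qquad\Gamma=-\tfrac43 .$$
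So the zero set of $\Gamma$ has empty interior. As $n$ is a submersion, we may assume that $B=\beta\,\id$ on $H$.

At a point, let $x$ and $y=n\times x$ be orthonormal eigenvectors of $A-\beta$ in $P$, with eigenvalues $\lambda$ and $\nu$. The $Q$-component of the Codazzi equation for $x,y$ is $\nu(\nabla_xy)^Q=\lambda(\nabla_yx)^Q$. By \eqref{dn} and \eqref{nabla}, this means that
$$\lambda(x_i^2+n_i^2)+\nu(y_i^2+n_i^2)=0,\qquad i=1,2,3 .$$
Summing gives $\nu=-\lambda$. If $\lambda\neq0$, then $x_i=\pm y_i$ for each $i$, so one of $x\pm y$ is a non-zero multiple of some $\e_i$. This is impossible, because $x\pm y$ is orthogonal to $n$. Therefore $H$ is totally umbilical, contrary to Lemma~\ref{umb}.
\end{proof}

\begin{lemma}\label{bKE}
For the metric $g'$, the function $b$ vanishes.
\end{lemma}

\begin{proof}
Suppose that $b\neq0$ on $H$. Since $n$ is a submersion, we may assume that $\cos2\varphi\neq0$. We compute the data of Lemma~\ref{triple} for the pair $(X,Y)$. From $\Pi X=-s\,e$, $n\times\Pi X=-s^2Y$ and $n\times Y=X$, we get
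\begin{align*}
q&=bJ(mX^2+n)=bJ\Big(\frac ec+\frac{\e_3}s\Big),\\
p&=-bJ(s^2mY^2+s\,\e_3)=-s^2q-\frac{2bs^2}c\cot2\varphi\;JY .
\end{align*}
Moreover $\ip{dX}Y=-\frac sc\ip{dn}Y$, so
$$\ip{\nabla_{Ju}X}{Y}=-\frac{bs}c\ip{n\times\Pi u}Y+b\ip{\Pi u\times X}Y=-\frac bc\ip ue,$$
that is, $r=-\frac bcJe$. Thus $\Theta=-b^2(2+s^2)/c^2\neq0$, and $X$, $Y$, $q$ and $JY$ lie in a single eigenspace of $A$. This eigenspace also contains
$$J\Lambda Y=12\,n_1n_2\,J(-\cos\varphi,\sin\varphi,0),$$
and $q$, $JY$, $J\Lambda Y$ span $Q$. So $H$ is totally umbilical. As in Lemma~\ref{umb}, the Codazzi equation gives $0=R(IN,IX,X,N)=\ip{R_NX}X=1$, a contradiction.
\end{proof}

From now on $b=0$, for either metric, and $a$ is a non-zero constant. By \eqref{dn}, $dn$ vanishes on $Q$. It does not vanish on $P$: if $x\in P$ is a unit principal vector with $\Pi x=x$, then $dn(x)$ has the non-zero component $a\,n\times x$. We shall reach a contradiction by showing that $n$ takes only finitely many values.

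Below, $(i,j,k)$ is always a cyclic permutation of $(1,2,3)$.

\begin{lemma}\label{bracket}
At each point, there are non-zero numbers $\delta_1,\delta_2,\delta_3$, with zero sum, such that
$$B_{ij}=a\,n_k\ell_k,\qquad\text{where}\quad\ell_k=\frac{\pi_i\delta_i-\pi_j\delta_j}{\delta_k}.$$
Moreover, $Bm=a\,\Pi(n\times m)$.
\end{lemma}

\begin{proof}
By \eqref{dw}, $\omega_1+\omega_2+\omega_3=0$, and evaluating on $Q$ gives the formula for $Bm$. Next, \eqref{dn} and \eqref{nabla} yield
$$[J\e_i,J\e_j]=\frac{a\pi_jn_k-B_{ij}}{n_i}\,\e_i+\frac{a\pi_in_k+B_{ij}}{n_j}\,\e_j-a(\pi_i+\pi_j)\,\e_k .$$
As $dn$ vanishes on $Q$, these three brackets lie in $P\cap\ker dn$, a proper subspace of $P$. So they are orthogonal to some non-zero vector $(n_1t_1,n_2t_2,n_3t_3)\in P$. With $\delta_i=t_j-t_k$, this says that
$$B_{ij}\delta_k=a\,n_k(\pi_i\delta_i-\pi_j\delta_j).$$
If one $\delta_k$ vanished, then all three would, since $\pi_i+\pi_j>0$. The vector would then be proportional to $n$, which is absurd.
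\end{proof}

It remains to express that $B$ commutes with $\Lambda$.

\begin{lemma}\label{finite}
The map $n$ takes only finitely many values.
\end{lemma}

\begin{proof}
Put $\eta_i=n_i^{-2}$, $d_i=\eta_j-\eta_k$ and $T=(a\,n_1n_2n_3)^{-1}D^{-1}BD$. By Lemma~\ref{bracket},
$$T_{ij}=\eta_i\ell_k,\qquad T_{ji}=\eta_j\ell_k,\qquad T_{ii}=-\pi_id_i-\ell_k\eta_j-\ell_j\eta_k,$$
so the $i$-th row of $T$ has sum
$$\rho_i=\ell_kd_k-\ell_jd_j-\pi_id_i .$$
If we write $\Lambda=DMD$, then $B\Lambda=\Lambda B$ means that $TM$ is symmetric.

\smallskip
\emph{The metric $g$.} By \eqref{lamNK}, the condition is $8\ell_kd_k=3(\rho_i-\rho_j)$. Summing gives $\sum\ell_kd_k=0$, and the condition becomes $\ell_kd_k=3(d_i-d_j)$. Since the $d_i$ and the $\delta_i$ have zero sum, this can be rewritten as
$$\delta_id_i-\delta_jd_j=2(\delta_id_j-\delta_jd_i),$$
where the right-hand side is the same for the three cyclic pairs. Summing again shows that it is zero. So $d_i=f\delta_i$ for some $f$, with $f\delta_1^2=f\delta_2^2=f\delta_3^2$. Three non-zero numbers of equal absolute value cannot have zero sum, hence $f=0$ and $n_1=n_2=n_3$.

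\smallskip
\emph{The metric $g'$.} Set $\zeta=-\delta_1/\delta_2$, so that $\zeta\neq0,1$ and
$$\ell_1=-\frac1\zeta,\qquad\ell_2=\zeta,\qquad\ell_3=\frac{1+\zeta}{1-\zeta}.$$
By \eqref{lamKE}, $M=12\,\id-3E+\mu\,\e_3\e_3^T$ with $\mu=2\eta_3-8$, and $TM$ is symmetric if and only if
\begin{equation}\label{sym}
\begin{aligned}
4\ell_3d_3&=\rho_1-\rho_2,\\
\mu\ell_2\eta_1&=12\ell_2d_2+3(\rho_1-\rho_3),\\
\mu\ell_1\eta_2&=-12\ell_1d_1+3(\rho_2-\rho_3).
\end{aligned}
\end{equation}
The first equation simplifies to $(1+3\zeta^2)d_1+\zeta(3+\zeta^2)d_2=0$. So, for some $f$,
$$d_1=f\zeta(3+\zeta^2),\qquad d_2=-f(1+3\zeta^2),\qquad d_3=f(1-\zeta)^3 .$$
If $f=0$, then $n_1=n_2=n_3$, so assume that $f\neq0$. We find
$$\rho_1-\rho_3=2f(3\zeta^3-\zeta^2-\zeta-1),\qquad\rho_2-\rho_3=2f(\zeta^3+\zeta^2+\zeta-3),$$
and the last two equations of \eqref{sym} become
\begin{equation}\label{eta}
\mu\eta_1=-6f\,\frac{(1+\zeta^2)(3\zeta+1)}{\zeta},\qquad\mu\eta_2=-6f\,\zeta(1+\zeta^2)(\zeta+3).
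\end{equation}
The right-hand sides cannot both vanish, so $\mu\neq0$, and then neither vanishes. Subtracting, and using $\eta_1-\eta_2=d_3$, gives
$$\mu=-\frac{6(1+\zeta^2)(\zeta^2+4\zeta+1)}{\zeta(1-\zeta)^2}.$$
Together with \eqref{eta} and $\eta_3=\eta_1+d_2$, this yields
$$\eta_1:\eta_2:\eta_3=(1-\zeta)^2(3\zeta+1):\zeta^2(1-\zeta)^2(\zeta+3):-3\zeta(1+\zeta)^3 .$$
In particular, $\zeta$ determines $n$. Finally, $|n|=1$ means that $\eta_3=1+\eta_3/\eta_1+\eta_3/\eta_2$. As $\eta_3=4+\mu/2$, this is
$$4-\frac{3(1+\zeta^2)(\zeta^2+4\zeta+1)}{\zeta(1-\zeta)^2}=1-\frac{3(1+\zeta)^6}{\zeta(1-\zeta)^2(3\zeta+1)(\zeta+3)} .$$
Only the right-hand side has a pole at $\zeta=-3$, so this equation has finitely many solutions.
\end{proof}

By Lemma~\ref{finite}, $n$ is locally constant, whereas $dn\neq0$. This contradiction ends the proof of Proposition~\ref{f2}.
\end{proof}

By Proposition~\ref{f2}, one of the functions $n_i$ vanishes on an open set, which Proposition~\ref{f1} forbids. The Theorem therefore holds for both metrics on $\F$, and its proof is complete.

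\end{document}
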